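\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Compactness and property $(P_n)$]
{Compactness in the $\dbar$-Neumann problem, property $(P_n)$, \\
and the Aharonov-Bohm effect in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

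\begin{abstract}
On a smoothly bounded pseudoconvex domain in $\C^{n+1}$ with transverse symmetries, the $\dbar$-Neumann operator $N_n$ is shown to be compact if and only if the boundary has Catlin's property $(P_n)$. Christ and Fu proved this for Hartogs domains in $\C^2$. In every lower form degree the equivalence is false.

The theorem rests on a statement about Schr\"odinger operators in $\C^n$: a magnetic field with a smooth plurisubharmonic potential cannot drive the ground state energy to infinity by the Aharonov-Bohm effect alone. A general smooth magnetic field can do so, as soon as the real dimension exceeds two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^{n+1}$ be a smoothly bounded pseudoconvex domain, and for $1\le q\le n$ let $N_q$ be the inverse of the $\dbar$-Neumann Laplacian on $(0,q)$-forms. Compactness of $N_q$ implies global regularity, and it is a long-standing problem to recognize compactness from the boundary. The standard sufficient condition is due to Catlin \cite{Catlin} and was developed by Sibony \cite{Sibony}; see \cite{Straube} for a full account. A compact set $K$ has \emph{property $(P_q)$} if for each $M$ there is a smooth function $\lambda$ near $K$, with $0\le\lambda\le1$, such that any $q$ eigenvalues of the complex Hessian of $\lambda$ have sum at least $M$.

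Necessity of $(P_q)$ is known for few classes of domains. Fu and Straube \cite{FS98} proved it for convex domains, where compactness is decided by the analytic varieties in the boundary. Hartogs domains are subtler, since Matheos \cite{Matheos} showed that compactness can fail on them although the boundary contains no disc. Christ and Fu \cite{CF} proved that for smooth Hartogs domains in $\C^2$, compactness of $N_1$ is nevertheless equivalent to $(P_1)$. Jin \cite{Jin} deduced the same for domains fibered by balls over a planar base. Two recent examples limit what can be hoped for beyond this. Yuan \cite{Yuan} constructed a domain in $\C^2$ on which $N_1$ is compact and $(P_1)$ fails, so some hypothesis such as symmetry is needed. Wang, Yuan and Zhang \cite{WYZ} constructed a Reinhardt domain in $\C^3$ with the same two properties, so even full torus symmetry is not enough for $N_1$ when $n=2$.

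In this paper we determine, in every dimension, the form degrees in which symmetry does make Catlin's condition necessary. Call $p\in b\Omega$ a \emph{point of transverse symmetry} if some one-parameter group of complex affine isometries of $\C^{n+1}$ has a generator which is tangent to $b\Omega$ near $p$ and is not complex tangential at $p$. This is a local, isometric version of a notion of Barrett \cite{Barrett}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^{n+1}$ be a smoothly bounded pseudoconvex domain. If $N_q$ is compact for some $q\le n$, then every compact set of points of transverse symmetry has property $(P_n)$. In particular, if the set of all other boundary points is empty, or has property $(P_n)$, then the following are equivalent:
\begin{enumerate}
\item $N_n$ is compact.
\item $b\Omega$ has property $(P_n)$.
\end{enumerate}
\end{theorem}

The equivalence applies to all smooth Reinhardt domains, and to circular domains whose boundary is transverse to the radial direction. It also applies to the Hartogs domains $\{|w|<e^{-\varphi(z)}\}$ over a base in $\C^n$, with $\varphi$ smooth, which are strictly pseudoconvex where $w=0$. Nothing is assumed about the rank of the Levi form or the structure of the set of points of infinite type.

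Like the work of Matheos, Fu and Straube \cite{FS02}, and Christ and Fu, the proof passes through Schr\"odinger operators. Let $\varphi$ be smooth and plurisubharmonic near the closure of a ball $G\subset\C^n$. With $d^c=i(\dbar-\p)$, set
\begin{align*}
\lambda^{\rm e}(\tau)&=\inf\int_G |dv|^2+\tau\Delta\varphi\,|v|^2,\\
\lambda^{\rm m}(\tau)&=\inf\int_G |dv-i\tau v\,d^c\varphi|^2+\tau\Delta\varphi\,|v|^2,
\end{align*}
where $v$ ranges over the functions in $C_0^\infty(G)$ of unit $L^2$ norm. Throughout, $\tau$ is a positive integer. The diamagnetic inequality says that $\lambda^{\rm e}\le\lambda^{\rm m}$. The substance of Theorem~\ref{thm:main} is the following converse.

\begin{theorem}\label{thm:schr}
If $\sup_\tau\lambda^{\rm e}(\tau)<\infty$, then $\liminf_{\tau\to\infty}\lambda^{\rm m}(\tau)<\infty$.
\end{theorem}

For $n=1$ this is \cite[Theorem 1.5]{CF}, and it is remarked there that the sign of the magnetic field is immaterial. That is special to the plane.

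\begin{proposition}\label{prop:real}
There is a smooth real $1$-form $A$ on $\R^3$ such that, on the unit cube, the lowest Dirichlet eigenvalue of $-\Delta+\tau|dA|$ stays bounded while that of $(d-i\tau A)^*(d-i\tau A)$ tends to infinity.
\end{proposition}

Adding variables gives such examples in all higher real dimensions. For $n\ge2$, therefore, any proof of Theorem~\ref{thm:schr} has to use the complex structure.

The degree $n$ in Theorem~\ref{thm:main} cannot be lowered. For $n=2$ this is the result of \cite{WYZ}, and a variant of that construction covers all cases.

\begin{proposition}\label{prop:lower}
For each $n\ge2$ there is a smoothly bounded pseudoconvex Reinhardt domain in $\C^{n+1}$ on which $N_q$ is compact and $(P_q)$ fails for every $1\le q\le n-1$.
\end{proposition}

We indicate what is new in the proof of Theorem~\ref{thm:schr}. Christ and Fu show that for suitable $k$, only $o(k/\log k)$ clusters of magnetic field matter for the frequencies $\tau\le e^k$. The pigeonhole principle then provides a $\tau$ for which all their fluxes are nearly integral. We keep this strategy, but the count has almost no room to spare. When $n\ge2$ the clusters become tubes, which cross, merge and separate, and each complex line sees its own list of fluxes. We proceed in three steps.

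First, a Monge-Amp\`ere equation is used to confine the field to a sublevel set of one polynomial, of degree $D=o(k/\log k)$. Second, we show that the lines in a one-parameter family of finite length see only $O(D)$ fluxes in all. The family can be taken to be nonpluripolar. Third, we show that the energy needed to trivialize the connection on a line is, up to a negligible error, a plurisubharmonic function of the line. Being small on the chosen family, it is small on all lines. The same inequality controls the derivatives transverse to the lines.

Section~\ref{sec:prelim} lists the known results that are used. Section~\ref{sec:ineq} contains four inequalities, of which Lemma~\ref{lem:bochner} is the basis of the third step. The first two steps occupy Sections~\ref{sec:Q} and \ref{sec:flux}. Theorem~\ref{thm:schr} is proved in Section~\ref{sec:schr}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The two examples are given in Section~\ref{sec:examples}.

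\section{Preliminaries}\label{sec:prelim}

We write $B(z,r)$ for a ball, $B_r=B(0,r)$, and $\omega=i\p\dbar|z|^2$. Integrals are with respect to Lebesgue measure unless another measure is shown. $W^1$ is the $L^2$ Sobolev space.

\subsection{The $\dbar$-Neumann operator}\label{ss:neumann}
We use four facts from \cite[Chapter 4]{Straube}. The operator $N_q$ is compact if and only if $\dom\dbar\cap\dom\dbar^*$, with the graph norm, embeds compactly in $L^2_{(0,q)}(\Omega)$. Compactness of $N_q$ implies that of $N_{q+1}$. Property $(P_q)$ of $b\Omega$ implies compactness of $N_q$. A compact set has $(P_q)$ if it is a countable union of compact sets having $(P_q)$.

\subsection{Plurisubharmonic functions}\label{ss:psh}
Let $\ell=\frac12\log(1+|z|^2)$, and let $\FS=dd^c\ell$ be the Fubini-Study form on $\mathbb P^n$.

\begin{enumerate}
\item[(a)] For $\beta>0$ and $g$ smooth and positive on $\mathbb P^n$, there is a smooth $v$ with $\FS+dd^cv>0$ and $(\FS+dd^cv)^n=ge^{\beta v}\FS^n$ \cite{Aubin,Yau}.
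\item[(b)] If $v$ is $\FS$-plurisubharmonic, then $\int(\sup v-v)\,\FS^n\le C(n)$ \cite{GZ}.
\item[(c)] If $p$ is smooth and plurisubharmonic on $B_1$, there is a holomorphic $H$ with $H(0)=e^{p(0)}$ and $\int_{B_1}|H|^2e^{-2p}\le C(n)$ \cite{OT}.
\item[(d)] If $K\subset\C^n$ is compact and not pluripolar, then $\sup_{B_2}g\le\sup_Kg+C(K)$ for all plurisubharmonic $g$ on $\C^n$ with $g-\ell$ bounded above \cite{Klimek}.
\end{enumerate}

We fix a Lipschitz curve $\gamma:[0,1]\to B_{1/4}\subset\C^n$ whose image $\Gamma$ is not pluripolar. Even smooth curves can have this property \cite{DF}, but a simple example will do. The Cantor set $\{\sum_{i\ge1}e_i4^{-ni}:e_i=0,1\}$ has positive dimension, so it is not polar, and its $n$-fold product is not pluripolar. At stage $i$ the product consists of $2^{ni}$ pieces of diameter $O(4^{-ni})$. Visiting the pieces in lexicographic order gives a path of finite length through the whole product, which we rescale.

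\subsection{Schr\"odinger operators in $\C^n$}\label{ss:schr}
From here through Section~\ref{sec:schr} we assume that $n\ge2$ and that $\lambda^{\rm e}$ is bounded. By Rellich's lemma, there is a nonzero function in $W^1_0(G)$ vanishing almost everywhere on $\{\Delta\varphi>0\}$. Take its absolute value, truncate it, normalize, and extend by zero. After a translation and a dilation we then have $\overline{B_{10}}\subset G$ and a function $u\in W^1(\C^n)$ with
\begin{equation}\label{eq:u}
0\le u\le1,\qquad u=0\ \text{a.e. on }\{\Delta\varphi>0\},\qquad |B_1\cap\{u=1\}|>0 .
\end{equation}
Constants $c,C$ may depend on $n$, $\varphi$ and $u$, but not on the parameters introduced later. Put
\[
S(K)=\{z\in B_9:\Delta\varphi(z)\ge e^{-K}\}.
\]
Since $\Delta\varphi$ is Lipschitz,
\begin{equation}\label{eq:lip}
\Delta\varphi\ge\tfrac12e^{-K}\ \text{ on }B(z,ce^{-K}),\qquad z\in S(K).
\end{equation}
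Since $\varphi$ is plurisubharmonic, $|dd^c\varphi|\le C\Delta\varphi$.

\section{Basic inequalities}\label{sec:ineq}

The first lemma is a form of an inequality of Sibony and Wong \cite{SW}.

\begin{lemma}\label{lem:SW}
Let $E$ be continuous and plurisubharmonic on $B_1$, with $E(e^{it}\theta)=E(\theta)$. Suppose that $E\le\delta$ on a set $K$ which is either a translate $\Gamma+a$ with $|a|<\frac14$, or a subset of the sphere $|\theta|=\frac12$ of at least half its measure. Then $E\le\delta$ on $B_{c_0}$, where $c_0\in(0,1)$ depends only on $n$.
\end{lemma}

\begin{proof}
For $\delta'>\delta$, the set $\{E<\delta'\}$ is a balanced pseudoconvex domain. The logarithm $g$ of its Minkowski functional is therefore plurisubharmonic. It satisfies $g(\zeta\theta)=g(\theta)+\log|\zeta|$, and $g<0$ on $K$. Hence $g\le C$ on $B_1$. In the first case this follows from (d), and in the second from (b), applied to $g-\log|\theta|$ on $\mathbb P^{n-1}$. Take $c_0=e^{-C}$.
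\end{proof}

The next lemma expresses the fact that a positive closed field cannot be confined to a small spot: if it is present at one point, then a fixed proportion of the nearby complex lines meet it.

\begin{lemma}\label{lem:poincare}
There is $C_0\ge6$ with the following property. Let $K$ be large, $z\in S(K)\cap B_5$, $e^{-K}\le\rho\le1/C_0$, and $B=B(z,C_0\rho)$. If $g\in W^1(B)$ vanishes almost everywhere on $S((2n+3)K)$, then
\[
\int_B|g|^2\le CK\rho^2\int_B|\nabla g|^2 .
\]
\end{lemma}

\begin{proof}
Let $y\in B(z,\rho)$ and $R=4\rho/c_0$. We claim that at least half of the complex lines through $y$ meet $S((2n+2)K)$ inside $B(y,R)$. If not, the plurisubharmonic function
\[
M(\theta)=\frac1{2\pi}\int_0^{2\pi}\varphi(y+e^{it}\theta)\,dt-\varphi(y)
\]
is at most $Ce^{-(2n+2)K}$ on half of the sphere $|\theta|=R/2$. By Lemma~\ref{lem:SW} the same bound holds on $B_{4\rho}$. But by \eqref{eq:lip} the mean of $M$ over $|\theta|=3\rho$ is at least $c\rho^{2-2n}\int_{B(y,2\rho)}\Delta\varphi\ge ce^{-(2n+1)K}$. This proves the claim.

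By Fubini's theorem there is a family of parallel lines through $B(z,\rho)$, of measure at least $c\rho^{2n-2}$, each of which meets $S((2n+2)K)$ inside $B(z,R+\rho)$. Choose $C_0$ so that $C_0\rho\ge2(R+\rho)$. By \eqref{eq:lip}, $g$ vanishes on a disc of radius $ce^{-(2n+2)K}$ in almost every one of these lines. The planar Poincar\'e inequality, whose constant is logarithmic in that radius, gives the asserted bound for the integral of $|g|^2$ over the part of $B$ covered by the lines. This part is a fixed fraction of $B$, so the Poincar\'e inequality in $B$ finishes the proof.
\end{proof}

For $X\subset B_3$ let $\capa(X)$ be the supremum of $\int_X\Delta\phi$ over all smooth plurisubharmonic $\phi$ on $B_4$ with $0\le\phi\le1$. This set function is subadditive.

\begin{lemma}\label{lem:cap}
If $g$ is smooth and $g\ge1$ on $X$, then $\capa(X)\le C\|g\|^2_{W^1(B_4)}$. If $X$ lies in a ball of radius $s\le\frac1{10}$, then $\capa(X)\le Cs^{2n-2}/\log(1/s)$.
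\end{lemma}

\begin{proof}
We may assume that $g$ has compact support in $B_4$. Integrating by parts,
\[
\int g^2e^\phi(\Delta\phi+|\nabla\phi|^2)=-2\int ge^\phi\,\nabla g\cdot\nabla\phi\le\int g^2e^\phi|\nabla\phi|^2+e\int|\nabla g|^2 .
\]
This gives the first assertion. For the second, the mean of $\phi$ over the sphere $bB(y,s)$ lies in $[0,1]$ and is convex in $\log s$, with derivative $cs^{2-2n}\int_{B(y,s)}\Delta\phi$.
\end{proof}

The last inequality is a weighted version of the Bochner formula of Siu \cite{Siu} and Sampson \cite{Sampson}. Toledo's theorem \cite{Toledo} on plurisubharmonicity of the energy over Teichm\"uller space is a result of the same kind. What matters here is that the weight may be the square of any positive plurisubharmonic function, up to terms involving the curvature.

Let $\A=\{r_0\le|\zeta|\le1\}\subset\C$. On $\A\times B_1$, with coordinates $(\zeta,\theta)$, let $h>0$ be a smooth function. Let $A$ be a smooth real $1$-form which vanishes near $|\zeta|=r_0$, and suppose that $F=dA$ has type $(1,1)$. Write $\nabla^A=d-iA$; a subscript denotes the restriction to the indicated complex directions. Define
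\begin{equation}\label{eq:E}
E(\theta)=\min\Big\{\int_{\A\times\{\theta\}}h^2|\nabla^A_\zeta f|^2:\ f=1\text{ for }|\zeta|=r_0,\ f=0\text{ for }|\zeta|=1\Big\}.
\end{equation}
The minimizer $f(\zeta,\theta)$ is the unique solution of an elliptic Dirichlet problem, so it is smooth in all variables. Truncation does not increase the energy, so $|f|\le1$.

\begin{lemma}\label{lem:bochner}
There is a constant $C_1$ such that if $i\p\dbar h\ge(C_1|F|h+b)\,\omega$ on $\A\times B_1$, with $b\ge0$, then for every unit vector $e\in\C^n$
\[
\p_e\dbar_eE(\theta)\ge c\int_{\A}hb\,|\nabla^A_ef|^2-C\int_{\A}\big(|F||\nabla h|^2+|F|^2h^2\big).
\]
\end{lemma}

\begin{proof}
Restrict everything to the complex surface with coordinates $(z_1,z_2)\mapsto(z_1,\theta+z_2e)$. Split $\nabla^A=\nabla'+\nabla''$ by type, and put $R=-iF$. Then $\nabla'^2=\nabla''^2=0$ and $\nabla'\nabla''+\nabla''\nabla'=R$. Set
\[
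\alpha=\nabla'f,\quad\beta=\nabla''f,\quad\mu=\dbar h\wedge\alpha,\quad\nu=\p h\wedge\beta .
\]
There is a $(1,1)$-form $H$ such that
\[
T:=\nabla''\alpha=-H+\tfrac12Rf,\qquad T':=\nabla'\beta=H+\tfrac12Rf .
\]
We omit wedge signs. We have $\dbar(\alpha\bar\alpha)=T\bar\alpha$, $\p(\alpha\bar\alpha)=-\alpha\bar T$, and $\p\dbar(\alpha\bar\alpha)=R\alpha\bar\alpha+T\bar T$, with similar formulas for $\bar\beta$. Hence
\begin{align*}
\p\dbar(h^2\alpha\bar\alpha)&=(2h\,\p\dbar h+h^2R)\alpha\bar\alpha+2\mu\bar\mu+2h(\mu\bar T+\bar\mu T)+h^2T\bar T,\\
\p\dbar(h^2\bar\beta\beta)&=(2h\,\p\dbar h-h^2R)\bar\beta\beta+2\nu\bar\nu+2h(\nu\bar T'+\bar\nu T')+h^2T'\bar T'.
\end{align*}
Let $\Theta=i\alpha\bar\alpha+i\bar\beta\beta\ge0$ and $\Xi=hH+\nu-\mu$. The product $\mu\bar\nu$ vanishes, because it contains $\dbar h$ twice. Adding the two identities and completing the square therefore gives
\begin{multline}\label{eq:bochner}
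i\p\dbar(h^2\Theta)=2h\,i\p\dbar h\,\Theta-2\,\Xi\bar\Xi\\
-h^2R(\alpha\bar\alpha-\bar\beta\beta)-2h\Re\big((\mu+\nu)\overline{Rf}\big)-\tfrac12h^2|f|^2R\bar R .
\end{multline}
The form $-\Xi\bar\Xi$ is a positive multiple of $|\Xi_{1\bar2}|^2+|\Xi_{2\bar1}|^2-2\Re(\Xi_{1\bar1}\overline{\Xi_{2\bar2}})$ times the volume form. Moreover
\[
2h\,\Xi_{1\bar1}=\nabla^A_1(h^2\nabla^A_{\bar1}f)+\nabla^A_{\bar1}(h^2\nabla^A_1f)=0,
\]
this being the Euler-Lagrange equation of \eqref{eq:E}. Thus $-\Xi\bar\Xi\ge0$. The first term on the right of \eqref{eq:bochner} is at least $ch(C_1|F|h+b)|\nabla^Af|^2$. The second line is bounded in modulus by $C(|F|h^2|\nabla^Af|^2+|F||\nabla h|^2+|F|^2h^2)$. The first of these three errors is absorbed if $C_1$ is large.

It remains to integrate over $\A$. With $Y=h^2\Theta$, the coefficient of $i\p\dbar Y$ is
\[
\p_2\p_{\bar2}Y_{1\bar1}+\p_1\p_{\bar1}Y_{2\bar2}-\p_{\bar1}\p_2Y_{1\bar2}-\p_1\p_{\bar2}Y_{2\bar1}.
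\]
Along $b\A\times B_1$ we have $\nabla^A_2f=\nabla^A_{\bar2}f=0$. So there $Y_{2\bar2}$ vanishes to second order, while $Y_{1\bar2}$ and $Y_{2\bar1}$ vanish identically in $z_2$. The last three terms therefore integrate to zero. The first integrates to a positive constant times $\p_e\dbar_eE$.
\end{proof}

\section{Construction of the polynomial $Q$}\label{sec:Q}

The function $u$ shows that the support of the field is small in the sense of Newtonian capacity. In this section we convert that into an algebraic statement.

\begin{proposition}\label{prop:Q}
There are constants $\rho_0>0$ and $C$, and a sequence of integers $k\to\infty$, with the following property. For each $k$ in the sequence there are an integer $D$, a point $z_0\in B_1$ and a polynomial $Q$ of degree at most $D$ such that
\begin{enumerate}
\item $D\ge\sqrt k$ and $D\log k=o(k)$;
\item $|Q|\le1$ on $B_1$, and $|Q(0)|\ge e^{-CD}$;
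\item the function $\varphi_k(y)=\varphi(z_0+\rho_0y)$ satisfies $\Delta\varphi_k(y)\le e^{-2k}$ at every $y\in\overline{B_1}$ for which $|Q(y)|>|y|^D$ or $|y|\le1/k$.
\end{enumerate}
\end{proposition}

We begin by passing from Newtonian to pluripotential smallness. That pseudoconcavity permits such a passage goes back to Sadullaev \cite{Sadullaev}. We need a quantitative statement, and obtain it by approximating an envelope with solutions of a Monge-Amp\`ere equation, as in \cite{Berman}.

\begin{lemma}\label{lem:MA}
There is $C_2=C_2(n)$ with the following property. Let $\psi$ be smooth and plurisubharmonic on $B_4$, and let $\sigma=\Delta\psi$ have $C^1$ norm at most $M$, where $M\ge1$. Let $a\ge1$, and let $L\ge4a$ be an integer, sufficiently large in terms of $M$ and $n$. Suppose that
\[
X=B_3\cap\{\sigma\ge e^{-2L}\}\quad\text{satisfies}\quad\capa(X)\le a^{-n}/C_2 .
\]
Then there is a smooth plurisubharmonic $p\le\ell$ on $\C^n$ such that $\int_{B_1}|p|\le C_2$ and $p\le-a$ on $B_1\cap\{\sigma\ge e^{-L/(8n+4)}\}$.
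\end{lemma}

\begin{proof}
Fix $\eta\in C_0^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Put $\beta=L/(4a)\ge1$ and $g=e^L\eta^L\sigma$, and solve
\[
\omega_v^n=(1+g)e^{\beta v}\FS^n,\qquad\omega_v=\FS+dd^cv>0 .
\]
The maximum principle gives $-8a\le v\le0$. Let $p=v+\ell$, let $V=\int\FS^n$, and let $m$ be the measure $ge^{\beta v}\FS^n$. We claim that its mass $|m|$ is at most $V/2$.

Suppose not. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\omega_v$ with respect to $\omega$, and let $\lambda'=\lambda_1+\dots+\lambda_{n-1}$. Diagonalizing $\omega_v$ shows that
\[
\omega_v\wedge dd^c\psi\wedge\omega^{n-2}\ge c\lambda'\sigma\,\omega^n .
\]
Furthermore
\[
dd^c(\eta^Le^{\beta v})\ge e^{\beta v}\big(\beta\eta^L\omega_v-CL\eta^{L-2}\omega\big).
\]
Multiply this by the positive closed form $e^Ldd^c\psi\wedge\omega^{n-2}$ and integrate. The left side gives zero. Treating the regions $\eta\ge e^{-2}$ and $\eta<e^{-2}$ separately, we find
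\[
\int\lambda'\,dm\le Ca\int e^L\eta^{L-2}\sigma e^{\beta v}\le Ca\,(|m|+Me^{4-L})\le Ca|m| .
\]
So half of the mass of $m$ lies in the set where $\lambda'\le2Ca$. On that set $m\le\omega_v^n\le Ca^{n-1}\Delta p\,\omega^n$. The mass of $m$ outside $X$ is at most $e^{-L}V$. Since $|p|\le8a$ on $B_4$, it follows that
\[
V/8\le Ca^{n-1}\int_X\Delta p\le Ca^n\capa(X),
\]
which is false if $C_2$ is large. This proves the claim.

Consequently $\int e^{\beta v}\FS^n\ge V/2$, so $\sup v\ge-1$, and (b) bounds $\int_{B_1}|p|$. Finally let $y\in B_1$ and $\sigma(y)\ge\delta=e^{-L/(8n+4)}$. Then $\sigma\ge\delta/2$ on $B(y,\delta/2M)$, and $\beta\ell$ oscillates by at most $1$ on that ball. The mean value inequality for $e^{\beta p}$ gives
\[
e^{\beta v(y)}\le C(M)\,\delta^{-2n-1}e^{-L}|m|\le e^{-L/2}.
\]
Thus $v(y)\le-2a$ and $p(y)\le-a$.
\end{proof}

To obtain a polynomial of degree $D$ we shall thicken the field to the scale $e^{-D}$. This multiplies the capacity of its finest parts by $k/D$, which exceeds $\log k$. As in \cite[Section 8]{CF}, the divergence of a series supplies values of $k$ for which the loss can be afforded.

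Fix a mollifier $\chi\ge0$, supported in $B_3$ and positive on $\overline{B_2}$, and let $\chi_t=t^{-2n}\chi(\cdot/t)$. Given $k$ and $D$, set
\[
L=(4n+2)(8n+4)k,\quad r=e^{-D},\quad s=e^{-(4n+7)L},\quad W=u*\chi_s-u*\chi_{\sqrt r}.
\]

\begin{lemma}\label{lem:scales}
There is a sequence of pairs $(k,D)$, satisfying Proposition~\ref{prop:Q}(1), for which $\|\nabla W\|^2_{L^2}\le D/k$.
\end{lemma}

\begin{proof}
Let $k_j=(j!)^2$, and let $D_j$ be the integer part of $k_j/(j\log j\log\log j)$. These satisfy (1). Since $D_j/k_{j-1}\to\infty$, the intervals $[s_j,\sqrt{r_j}]$ are disjoint for large $j$. Hence, summing over large $j$,
\[
\sum_j|\hat\chi(s_j\xi)-\hat\chi(\sqrt{r_j}\,\xi)|\le\int_0^\infty|\xi\cdot\nabla\hat\chi(t\xi)|\,dt\le C .
\]
By Plancherel's theorem $\sum\|\nabla W_j\|^2<\infty$, whereas $\sum D_j/k_j=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
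Take a large pair $(k,D)$ from Lemma~\ref{lem:scales}. Let $Z$ be the set of Lebesgue points $z\in B_1$ of $u$ at which $u(z)=1$ and the Hardy-Littlewood maximal function of $|\nabla u|^2+(k/D)|\nabla W|^2$ is at most a large constant. By \eqref{eq:u} and the weak type inequality, $|Z|\ge c$. For $z\in Z$ and $\rho>0$, the Poincar\'e inequality on the balls $B(z,2^{-i}\rho)$ yields
\begin{equation}\label{eq:Z}
\int_{B(z,\rho)}\rho^{-2}(1-u)^2+|\nabla u|^2+\frac kD|\nabla W|^2\le C\rho^{2n}.
\end{equation}
The distance from $Z$ to $S(2k)$ exceeds $1/k$. Otherwise Lemma~\ref{lem:poincare}, with $g=u$ and $\rho=1/k$, would make the mean of $u^2$ over a ball $O(1/k)$, while by \eqref{eq:Z} that mean is close to $1$.

\smallskip
\emph{The thickened field.} Let $\sigma=\Delta\varphi*\chi_r$ and $U=u*\chi_s*\chi_r$. Suppose that $y\in B_4$ and $\sigma(y)\ge e^{-2L}$. Then $y$ is within $3r$ of a point $z\in S(2L)$. By \eqref{eq:lip} and the choice of $s$, Lemma~\ref{lem:poincare} applies to $u*\chi_s$ on $B=B(z,C_0r)$. As $|\nabla(u*\chi_{\sqrt r})|^2\le C/r$, we get
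\[
U(y)^2\le Cr^{-2n}\int_B(u*\chi_s)^2\le Ckr^{2-2n}\int_B|\nabla W|^2+Ckr .
\]
Since $kr\to0$, there is an alternative:
\begin{equation}\label{eq:alt}
U(y)\le\tfrac12\qquad\text{or}\qquad\int_{B(y,Cr)}|\nabla W|^2\ge cr^{2n-2}/k .
\end{equation}

Let $j_0$ be a large constant. For $j_0\le j\le\log_2k$, divide $\C^n$ into cubes of diameter $2^{-j}$, and put $\rho=2^{1-j}$. For a cube $I$ meeting $Z$, with center $z_I$, consider
\[
\psi_I(y)=\rho^{-2}(\varphi*\chi_r)(z_I+\rho y).
\]
Its Laplacian is bounded in $C^1$, uniformly in all parameters. We estimate the capacity of the corresponding set $X$ by means of Lemma~\ref{lem:cap} and \eqref{eq:Z}. The points of the first kind in \eqref{eq:alt} contribute at most $C\rho^2$, as one sees by using $g=2(1-U)$. By a Vitali argument, those of the second kind are covered, before rescaling, by $CD\rho^{2n}r^{2-2n}$ balls of radius $Cr$. After rescaling each ball contributes at most $C(r/\rho)^{2n-2}/D$. Altogether $\capa(X)\le C4^{-j}$.

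If $j_0$ is large, Lemma~\ref{lem:MA} thus applies with $a=j^5$. Let $p_I$ be the resulting function, expressed in the original coordinates. Its mean modulus over $I$ is at most $C$.

\smallskip
\emph{Choice of $z_0$.} Let $I_j(z)$ be the cube of generation $j$ containing $z$. The integral over $Z$ of $\sum_jj^{-3}|p_{I_j(z)}(z)|$ is at most $C$. So this sum is at most $C$ at some $z_0\in Z$. Set
\[
p=\sum_{j_0\le j\le\log_2k}j^{-3}\big(p_{I_j(z_0)}-j\big),\qquad\rho_0=2^{-j_0-1}.
\]
Each term is nonpositive on $B(z_0,1)$, and $p(z_0)\ge-C$.

Let $z\in S(2k)$ with $|z-z_0|\le\rho_0$. Because $|z-z_0|>1/k$, we have $2^{-j-2}\le|z-z_0|\le2^{-j-1}$ for one of our indices $j$. By \eqref{eq:lip}, $\sigma\ge e^{-(4n+2)k}=e^{-L/(8n+4)}$ on $B(z,r)$. Hence $p\le-j^2$ on $B(z,r)$.

\smallskip
\emph{The polynomial.} By (c) there is a holomorphic $H$ on $B(z_0,1)$ with $H(z_0)=e^{Dp(z_0)}$ and $\int|H|^2e^{-2Dp}\le C$. Then $|H|\le C$ on $B(z_0,\frac12)$. For $z$ as above and $j_0$ large,
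\[
|H(z)|\le Cr^{-n}e^{-j^2D}\le C|z-z_0|^D .
\]
The Taylor polynomial $T$ of $H$ of degree $D$ at $z_0$ satisfies $|H-T|\le C(2|z-z_0|)^D$ on $B(z_0,\frac14)$. Therefore $Q(y)=cT(z_0+\rho_0y)$ has the required properties if $c$ is small.
\end{proof}

\section{The fluxes}\label{sec:flux}

Fix a large $k$ and the data of Proposition~\ref{prop:Q}. The maximum principle and Cauchy's estimate give
\begin{equation}\label{eq:Qbounds}
|Q(y)|\le\max(1,|y|)^D\ \text{ on }\C^n,\qquad|\nabla Q|\le CD\ \text{ on }\overline{B_1}.
\end{equation}

It is convenient to remove the field entirely near the origin. On $B_{1/k}$ we have $|dd^c\varphi_k|\le Ce^{-2k}$. By the Poincar\'e and Dolbeault lemmas, with interior estimates, there is a real solution of $dd^cg=dd^c\varphi_k$ on $B_{1/2k}$ with $k^2|g|+k|\nabla g|\le Ce^{-2k}$. Subtracting a cutoff of $g$ from $\varphi_k$, we obtain a smooth function $\psi$ such that
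\begin{equation}\label{eq:psi}
dd^c\psi=0\text{ on }B_{1/4k},\qquad|d(\psi-\varphi_k)|+|dd^c(\psi-\varphi_k)|\le Ce^{-2k}.
\end{equation}

Parametrize the lines through the origin by $\zeta\mapsto\zeta\theta$, and define
\[
P(w,\theta)=w^DQ(\theta/w),\qquad\Pi(\zeta,\theta)=\log|P(1/\zeta,\theta)|=\log|Q(\zeta\theta)|-D\log|\zeta| .
\]
$P$ is a polynomial of degree exactly $D$ in $w$, with leading coefficient $Q(0)$. By \eqref{eq:Qbounds}, \eqref{eq:psi} and Proposition~\ref{prop:Q}(3),
\begin{equation}\label{eq:flat}
|\theta|\le1,\ \Pi(\zeta,\theta)>0\quad\Longrightarrow\quad|\zeta|<1,\ \ |dd^c\psi(\zeta\theta)|\le Ce^{-2k}.
\end{equation}
By the \emph{flux} of a Jordan curve in the $\zeta$-disc over $\theta$ we mean the integral of $d^c\psi$ along its image, the curve being oriented counterclockwise.

On a single line, a level set of $\Pi$ has at most $D$ components. As the line moves, their fluxes hardly change until a critical value of $P$ crosses the level. We show that along a path of finite length there are on average only $O(D)$ such crossings.

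\begin{lemma}\label{lem:count}
There are $a\in B_{1/4}$, $t\in[1,D]$, and a set $\mathcal F$ of at most $CD$ real numbers with the following property. For all but finitely many $x\in[0,1]$, $t$ is a regular value of $\Pi(\cdot,\gamma(x)+a)$, and the flux of each component of the level set lies within $Ce^{-2k}$ of $\mathcal F$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_{D-1}$ be the roots of $\p_wP(\cdot,\theta)$, and put $l_i=\log|P(w_i,\theta)|$. Outside a proper algebraic subset $Y\subset\C^n$, the $w_i$ are locally holomorphic in $\theta$. For $|\theta|\le2$, Jensen's formula and the bound $|Q(0)|\ge e^{-CD}$ give $\sum\log^+|w_i|\le CD$. By \eqref{eq:Qbounds} it follows that $\sum l_i^+\le CD^2$.

Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$, $\Phi''=1$ on $[1,D]$, and $\Phi'\le2D$. The function $\sum\Phi(l_i)$ is continuous, and plurisubharmonic off $Y$, hence everywhere. It lies between $0$ and $CD^3$ on $B_2$, so its Riesz mass in $B_1$ is at most $CD^3$. That is,
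\[
\int_{B_1}\sum_{i:\,1\le l_i\le D}|\nabla l_i|^2\le CD^3,
\qquad\text{and so}\qquad
\int_{B_1}\sum_{i:\,1\le l_i\le D}|\nabla l_i|\le CD^2 .
\]

Write $\theta(x)=\gamma(x)+a$. For almost every $a$ this curve misses $Y$, so that the $w_i$ may be labelled along it as Lipschitz functions of $x$. Let $N(a,t)$ be the number of pairs $(i,x)$ with $l_i(\theta(x))=t$. The area formula gives
\begin{equation}\label{eq:N}
\int_{B_{1/4}}\int_1^DN(a,t)\,dt\,da\le CD^2 .
\end{equation}
Next put
\[
V(a,t)=\int_0^1\int_{\{\Pi(\cdot,\theta(x))=t\}}\Big(1+\frac{|\nabla_\theta\Pi|}{|\nabla_\zeta\Pi|}\Big)\,|d\zeta|\,dx .
\]
The plurisubharmonic function $\log|Q(\zeta\theta)|$ is at most $CD$ on bounded sets and at least $-CD$ at the origin, so its gradient has local $L^1$ norm $O(D)$. By the coarea formula,
\begin{equation}\label{eq:V}
\int_{B_{1/4}}\int_1^DV(a,t)\,dt\,da\le C\int_{\{|\zeta|<1\}\times B_1}|\nabla\Pi|\le CD .
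\end{equation}
By \eqref{eq:N} and \eqref{eq:V} we may fix $(a,t)$ with $N(a,t)\le CD$ and $V(a,t)\le C$.

Call a component of $\{\Pi(\cdot,\theta(x))=t\}$ an \emph{oval} if it contains no critical point. By the implicit function theorem, an oval persists as $x$ ranges over a maximal relatively open interval. Call the resulting family a \emph{tube}. By Stokes' theorem and \eqref{eq:flat}, the flux varies along a tube by at most $Ce^{-2k}V(a,t)$. Thus it suffices to count the tubes, and to put one flux from each into $\mathcal F$.

At most $D$ tubes are present at $x=0$. Any other tube begins at one of the finitely many parameters $x_0$ for which the level set contains critical points. A critical point of multiplicity $m$ has a small neighborhood which $P(\cdot,\theta(x_0))$ maps properly onto a disc, with degree $m+1$. This remains so, with the same disc, for $x$ near $x_0$. Hence at most $m+1\le2m$ ovals over such an $x$ enter the neighborhood. An oval which enters none of these neighborhoods is the continuation of an oval over $x_0$. The number of tubes is therefore at most $D+2N(a,t)$.
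\end{proof}

We can now apply the pigeonhole principle as in \cite{CF}.

\begin{lemma}\label{lem:pigeon}
There is an integer $\tau\in[k,e^k]$ such that $\tau$ times each flux in Lemma~\ref{lem:count} lies within $Ck^{-4}$ of $2\pi\Z$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is an integer $1\le m\le k^{4|\mathcal F|}$ such that $mk\phi/2\pi$ is within $k^{-4}$ of an integer for all $\phi\in\mathcal F$. Take $\tau=mk$. Then $\tau\le e^k$ because $D\log k=o(k)$, and so $\tau e^{-2k}\le e^{-k}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:schr}}\label{sec:schr}

We show that $\lambda^{\rm m}(\tau)\le C$ for the integer $\tau$ of Lemma~\ref{lem:pigeon}. Since $\tau\ge k$, this will prove the theorem.

By \eqref{eq:psi} there is a smooth real function $g_0$ with $dg_0=\tau d^c\psi$ on $B_{1/8k}$. Let $A$ be the pullback of $\tau d^c\psi-dg_0$ under $(\zeta,\theta)\mapsto\zeta\theta$. Then $F=dA$ has type $(1,1)$, and for $|\theta|\le1$,
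\begin{equation}\label{eq:A}
A=0\ \text{ if }|\zeta|\le1/8k,\qquad|F|\le Ce^{-k}\ \text{ if }\Pi>0 .
\end{equation}
By \eqref{eq:Qbounds} and Proposition~\ref{prop:Q}(2) we may choose $r_0=e^{-CD}$ so that $\Pi\ge2D$ for $|\zeta|\le4r_0$. Since $D\ge\sqrt k$, also $4r_0<1/8k$.

Fix a smooth convex function $\Lambda$ with $\Lambda(x)=0$ for $x\le0$ and $\Lambda(x)=x-1$ for $x\ge2$. On $\A\times B_1$ put
\[
\Psi=\frac{\Pi}{D}+|\zeta|^2+|\theta|^2-4,\qquad h_1=\Lambda(\Psi),\qquad h_2=\e\,e^{M(|\zeta|^2+|\theta|^2)},
\]
where $M=C_1\sup|F|$. The number $\e>0$ will be chosen last, and may depend on $k$. Let $E$ and $f$ be given by \eqref{eq:E} with $h=h_1+h_2$.

On $\supp h_1$ we have $\Pi\ge2D$, and hence $|\zeta|\le e^{-2}$. Also $\Psi\le CD$, so $h_1\le CD\Lambda'(\Psi)\le CD$. Since $i\p\dbar h_1\ge\Lambda'(\Psi)\omega$ and $i\p\dbar h_2\ge Mh_2\omega$, it follows from \eqref{eq:A} that Lemma~\ref{lem:bochner} applies with $b=\frac12\Lambda'(\Psi)$. At points of $\supp h_1$ where $F\ne0$ we have $|Q(\zeta\theta)|\ge|\zeta|^D\ge(8k)^{-D}$. There $|\nabla h_1|\le C(8k)^D=e^{o(k)}$. Thus for small $\e$,
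\begin{equation}\label{eq:psh}
\p_e\dbar_eE\ge c\int_{\A\cap\{\Psi\ge2\}}|\nabla^A_ef|^2-e^{-k/2}.
\end{equation}

\begin{lemma}\label{lem:small}
If $\e$ is small, then $E\le Ck^{-2}$ on $B_{c_0}$.
\end{lemma}

\begin{proof}
The function $E+e^{-k/2}|\theta|^2$ is plurisubharmonic by \eqref{eq:psh}. It is invariant under $\theta\mapsto e^{is}\theta$, as one sees by rotating $\zeta$ in the opposite sense. By Lemma~\ref{lem:SW} and continuity, it suffices to bound $E$ at $\theta=\gamma(x)+a$, for $x$ not exceptional in Lemma~\ref{lem:count}. We restrict all forms to this line.

The set $G_t=\{\zeta:\Pi>t\}$ contains $0$, and is connected by the maximum principle for $P$. The bounded components $H_j$ of its complement are closed Jordan domains. Each contains a zero $\zeta_j$ of $Q(\zeta\theta)$, so there are at most $D$ of them. By Lemma~\ref{lem:pigeon}, $\int_{bH_j}A\in2\pi\delta_j+2\pi\Z$ with $|\delta_j|\le Ck^{-4}$. Let $A_0$ be the solution of $dA_0=\mathbf 1_{G_t}F$ given by the logarithmic potential. It is continuous, has no period along any $bH_j$, and is $O(e^{-k})$ by \eqref{eq:A}. Put
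\[
A_1=A_0+\sum_j\delta_j\,d\arg(\zeta-\zeta_j).
\]
On $G_t$ the form $A-A_1$ is closed, with periods in $2\pi\Z$. So $f_1=\exp(i\int_0^\zeta(A-A_1))$ is single-valued there, and $|\nabla^Af_1|=|A_1|$.

On $\A\cap G_t$ we have $|Q(\zeta\theta)|\ge r_0^D$, hence $|\zeta-\zeta_j|\ge e^{-CD^2}$ by \eqref{eq:Qbounds}. It follows that $\int_{\A\cap G_t}|A_1|^2\le CD^4k^{-8}$. On $|\zeta|\le2r_0$, the phase of $f_1$ vanishes at $0$ and has gradient $O(Dk^{-4}/r_0)$. Cutting off this phase makes $f_1=1$ on $|\zeta|=r_0$, at a cost $O(D^2k^{-8})$ in unweighted energy.

Finally multiply $f_1$ by a function of $\Pi$ which equals $1$ for $\Pi\ge2D$ and $0$ for $\Pi\le D$. The result is admissible in \eqref{eq:E}. The last step changes nothing on $\supp h_1$, and elsewhere it produces a gradient bounded in terms of $k$ alone. Since $h_1\le CD$, we conclude that $E(\theta)\le CD^6k^{-8}+\e^2C(k)$.
\end{proof}

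Sum \eqref{eq:psh} over an orthonormal basis, and integrate against a cutoff function supported in $B_{c_0}$. Lemma~\ref{lem:small} then gives
\begin{equation}\label{eq:transverse}
\int_{B_{c_0/2}}\int_{\A\cap\{\Psi\ge2\}}|\nabla^A_\theta f|^2\le Ck^{-2}.
\end{equation}
We must also see that $f$ is not small. The function $g=1-|f|$ vanishes on the inner circle of $\A$, and $h_1$ vanishes near the outer one. So on each line
\[
0\le\int_\A|\nabla_\zeta(h_1g)|^2=\int_\A h_1^2|\nabla_\zeta g|^2-\int_\A g^2h_1\Delta_\zeta h_1 .
\]
By the diamagnetic inequality, the first integral on the right is at most $E(\theta)$. Moreover $h_1\Delta_\zeta h_1$ is nonnegative, and is at least $1$ where $\Psi\ge2$. Hence \eqref{eq:transverse} remains true with $(1-|f|)^2$ added to the integrand.

Let $\rho_1$ be a small constant. By Fubini's theorem we may fix $\zeta$, with $\rho_1\le|\zeta|\le2\rho_1$, such that
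\begin{equation}\label{eq:slice}
\int_{B_{c_0/2}\cap\{\Psi(\zeta,\cdot)\ge2\}}|\nabla^A_\theta f|^2+(1-|f|)^2\le Ck^{-2}.
\end{equation}
The function $D^{-1}\log|Q(\zeta\theta)|$ is nonpositive and subharmonic in $\theta\in B_1$, and is at least $-C$ at $0$. So it is at least $-2C$ on half of $B_{c_0/4}$. If $\rho_1$ is small enough, independently of $k$, then $\Psi\ge3$ on that half. The function $\max(\Psi,2)$ is subharmonic in $\theta$ and bounded by a constant, so its gradient is bounded in $L^2(B_{1/2})$.

Take $\eta\in C_0^\infty(B_{c_0/2})$ equal to $1$ on $B_{c_0/4}$, and set
\[
v(\theta)=\eta(\theta)\,\min\big((\Psi(\zeta,\theta)-2)^+,1\big)\,f(\zeta,\theta).
\]
By \eqref{eq:slice} and $|f|\le1$, we have $\|v\|\ge c$ and $\|\nabla^A_\theta v\|\le C$. Multiply $v$ by $e^{ig_0(\zeta\theta)}$ and regard it as a function of $z=z_0+\rho_0\zeta\theta$. It is Lipschitz, with compact support in $G$. On its support $\tau\Delta\varphi\le Ce^{-k}$, and by \eqref{eq:psi} the forms $\tau d^c\psi$ and $\tau d^c\varphi_k$ differ by $O(e^{-k})$. Therefore $\lambda^{\rm m}(\tau)\le C$. \qed

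\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By \S\ref{ss:neumann} it suffices to prove the following: if $N_n$ is compact, then each point of transverse symmetry has a compact neighborhood in $b\Omega$ with property $(P_n)$.

Choose holomorphic coordinates $(z,w)\in\C^n\times\C$, centered at the point, in which the generator of the group is $\pm\p/\p\Im w$. By transversality we can arrange that $\Omega$ is given locally by
\[
\rho=\Re w+\varphi(z)<0 .
\]
Here $\varphi$ is smooth and plurisubharmonic. Let $G$ be a small ball about $0$ in $\C^n$. The fields $L_j=\p_{z_j}-2\varphi_{z_j}\p_w$, $1\le j\le n$, span the $(1,0)$ vectors annihilating $\rho$. The assertion follows from Theorem~\ref{thm:schr} and the next two lemmas, whose planar prototypes are in \cite{Matheos,FS02}.

\begin{lemma}
If $N_n$ is compact, then $\lambda^{\rm m}(\tau)\to\infty$.
\end{lemma}

\begin{proof}
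Otherwise there are unit vectors $v_\tau\in C_0^\infty(G)$ of bounded magnetic energy, for a sequence $\tau\to\infty$. Let $\eta(w)$ be a cutoff function equal to $1$ near $-\varphi(\overline G)$, and put
\[
g_\tau=\sqrt\tau\,\eta(w)\,e^{\tau(w+\varphi(z))}v_\tau(z).
\]
The norms $\|g_\tau\|_{L^2(\Omega)}$ are bounded above and below, and $g_\tau\to0$ weakly. The field $\p_{\bar w}$ acts only on $\eta$. Apart from derivatives of $\eta$, the fields $\p_{\bar z_j}$ and $L_j$ replace $v_\tau$ by $(\p_{\bar z_j}+\tau\varphi_{\bar z_j})v_\tau$ and $(\p_{z_j}-\tau\varphi_{z_j})v_\tau$. These are the components of $dv_\tau-i\tau v_\tau d^c\varphi$. Thus $\dbar g_\tau$ and $L_jg_\tau$ are bounded in $L^2(\Omega)$.

Let $\omega_1,\dots,\omega_{n+1}$ be a local orthonormal frame of $(1,0)$-forms, with $\omega_{n+1}$ proportional to $\p\rho$. The forms $g_\tau\,\bar\omega_1\wedge\dots\wedge\bar\omega_n$ belong to $\dom\dbar^*$. On them $\dbar^*$ differentiates $g_\tau$ only along combinations of the $L_j$. So they are bounded in the graph norm, but have no convergent subsequence in $L^2$.
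\end{proof}

\begin{lemma}
Suppose that $\lambda^{\rm e}(\tau)\to\infty$. Let $K\subset b\Omega$ be a compact subset of the chart whose projection $K'$ lies in $G$. Then $K$ has property $(P_n)$.
\end{lemma}

\begin{proof}
For a function $b(z)$, the Euclidean trace of its complex Hessian over the complex tangent space of $b\Omega$ has the form $\mathcal Lb=\sum g^{j\bar l}b_{z_j\bar z_l}$. The coefficients are smooth and positive definite. They depend only on $z$, because the group acts by isometries.

Let $Z=K'\cap\{\Delta\varphi=0\}$. By hypothesis, no nonzero $W^1$ function is supported in $Z$. Take smoothly bounded neighborhoods $U_i\Subset G$ decreasing to $Z$. Solve $\mathcal Lt_i=-1$ in $U_i$ with zero boundary values, and extend $t_i$ by zero. The $t_i$ are nonnegative and decreasing, and integration by parts shows that they are bounded in $W^1$. Their limit is supported in $Z$, so $t_i\to0$ in $L^2$. Since $\mathcal Lt_i\ge-1$ weakly, the local maximum principle gives $t_i\le C(s^{-n}\|t_i\|_{L^2}+s^2)$ for all small $s$. Thus $t_i\to0$ uniformly.

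Given $M$, a cutoff of $1-t_i/\sup t_i$ is therefore, for large $i$, a smooth function $b$ with $0\le b\le1$ and $\mathcal Lb>M$ on $Z$. (If $Z$ is empty take $b=0$.) Since $\mathcal L\varphi\ge c\Delta\varphi$, we have $\mathcal L(b+C'\varphi)>M$ on $K'$ for large $C'$. Consider $\lambda=b+C'\rho+C''\rho^2$. As $C''\to\infty$, the sum of the $n$ smallest eigenvalues of its complex Hessian tends to $\mathcal L(b+C'\varphi)$, uniformly on $K$. In a small neighborhood of $K$ we have $-1\le\lambda\le2$. This proves $(P_n)$.
\end{proof}

\begin{remark}
For Hartogs domains in $\C^2$, Christ and Fu also treat the boundary points at which the rotation is complex tangential. For $n\ge2$ we make no assertion about such points.
\end{remark}

\section{Two examples}\label{sec:examples}

\subsection{Proof of Proposition~\ref{prop:real}}
The field will consist of small rings, which are cheap in capacity and so may be very numerous. Lemma~\ref{lem:poincare} is what excludes this for positive fields in $\C^n$.

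For $j$ larger than a suitable constant, set
\[
\e_j=4^{-j^2},\qquad r_j=j\e_j^3,\qquad\kappa_j=e^{-j^3},\qquad\delta_j=e^{-j^4}.
\]
Let $\alpha_j=\eta_1(|x'|)\eta_2(x_3)\,dx_3$. Here $\eta_1$ falls from $1$ to $0$ on $[1-\kappa_j,1]$, and $\eta_2$ is a bump function of width $\kappa_j$ and integral $1$. Then $d\alpha_j$ is supported within $2\kappa_j$ of the unit circle. The integral of $\alpha_j$ is $\pm1$ over each \emph{meridian}, by which we mean a circle of radius between $\frac14$ and $\frac12$, centered on the unit circle and normal to it.

Divide the unit cube into cubes $I$ of side $\e_j$. At the center of each put a copy of $\alpha_j$, scaled by $r_j$ and multiplied by $\delta_ja_I$, where the $a_I$ are independent and uniform in $[0,1]$. The sum $A$ over all cubes of all generations converges in $C^\infty$.

A logarithmic cutoff around a ring of generation $j$ has energy $O(r_j/j^3)$, and its support has volume $O(r_j^3)$. The energies add up to $O(\sum j^{-2})$, and the total volume is small. One minus the supremum of these cutoffs, multiplied by a bump function, is a nonzero $W^1_0$ function vanishing wherever $dA\ne0$. This bounds the first of the two eigenvalues.

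Now let $100/\delta_j\le\tau\le100/\delta_{j+1}$, and consider a ring of generation $j$. The proportion of its meridians meeting the support of a later copy is at most
\[
C\sum_{i>j}\big(1+(r_j/\e_i)^3\big)(r_i/r_j)^2=o(1).
\]
Call any other meridian \emph{good} if $\tau\oint A$ has distance at least $1$ from $2\pi\Z$. Conditionally on the earlier generations, this has probability greater than $0.6$. So with probability at least $\frac13$, a quarter or more of the meridians are good, and we then call $I$ good. These events are conditionally independent.

Group the cubes into blocks of side $\sqrt{\e_j}$, each containing $8^{j^2}$ cubes. By Hoeffding's inequality and the Borel-Cantelli lemma, the following holds almost surely: for all large $j$ and all integers $\tau$ in the range above, at least a quarter of the cubes in every block are good.

Write $\nabla^\tau=d-i\tau A$. Along a good meridian, $\int|v|^2\le Cr_j^2\int|\nabla^\tau v|^2$; see \cite[Lemma 3.3]{CF}. If $I$ is good, the diamagnetic and Poincar\'e inequalities extend this bound to the ball $B$ of radius $2r_j$ at its center. Hence
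\[
\int_I|v|^2\le C\frac{\e_j^3}{r_j}\int_I\big|\nabla|v|\big|^2+C\frac{\e_j^3}{r_j^3}\int_B|v|^2\le\frac Cj\int_I|\nabla^\tau v|^2 .
\]
The Poincar\'e inequality on the blocks now gives $\|v\|^2\le C(j^{-1}+\e_j)\|\nabla^\tau v\|^2$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}
The layered potential below is modelled on that of \cite{WYZ}. Use coordinates $(z,w,\xi)\in\C^{n-1}\times\C\times\C$, and write $s=|z|^2+|w|^2$. Let $\Phi$ be smooth and convex on $\R$, zero on $(-\infty,0]$ and positive elsewhere. Put $x_j=\log|w|^2+js+j^2$ and
\[
\rho=|\xi|^2-1+\Phi(s-1)+\sum_{j\ge1}\e_j\Phi(x_j),
\]
with $\e_j>0$ so small that the series converges locally in $C^\infty$. Then $\rho$ is plurisubharmonic, and $\Omega=\{\rho<0\}$ is a bounded complete Reinhardt domain. It is smooth, because the radial derivative of $\rho$ is positive on $b\Omega$. The boundary contains the ball $\{|z|<1,\ w=0,\ \xi=1\}$, so $(P_q)$ fails for $q\le n-1$.

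On $\overline\Omega$ we have $i\p\dbar\rho\ge cm\,\omega$, where $m=\Phi'(s-1)+\sum j\e_j\Phi'(x_j)$. In particular $b\Omega$ is strictly pseudoconvex where $|\xi|<1$. If $|w|\le\delta$, only the terms with $j\ge J(\delta)$ are present, and $J(\delta)\to\infty$ as $\delta\to0$. Therefore
\begin{equation}\label{eq:levi}
|w\rho_w|\le\big(\delta^2+J(\delta)^{-1}\big)m\qquad\text{if }|w|\le\delta .
\end{equation}

The slices of $\Omega$ in the variable $w$ are discs. Their radii $R$ are at most $\delta$ on $\Omega'=\Omega\cap\{|\xi|>1-\delta'\}$, if $\delta'$ is small. On such a disc the Cauchy-Pompeiu formula gives
\[
\int|f|^2\le CR^2\int|f_{\bar w}|^2+CR\oint|f|^2\,|dw| .
\]
Apply this to the coefficients of a smooth $(0,1)$-form $f\in\dom\dbar^*$, and integrate in $(z,\xi)$. The last term becomes at most $C\int|w\rho_w||f|^2$, taken over $b\Omega\cap\{|w|\le\delta\}$. By \eqref{eq:levi} and the Kohn-Morrey identity,
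\[
\int_{\Omega'}|f|^2\le C\big(\delta^2+J(\delta)^{-1}\big)\big(\|\dbar f\|^2+\|\dbar^*f\|^2\big).
\]
Restriction to $\Omega\setminus\Omega'$ is compact from the graph norm to $L^2$, by interior ellipticity and the subelliptic estimate at strictly pseudoconvex points. Since $\delta$ is arbitrary, $N_1$ is compact, and hence so is every $N_q$. \qed

\begin{thebibliography}{99}

\bibitem{Aubin} T.~Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978), 63--95.

\bibitem{Barrett} D.~Barrett, \emph{Regularity of the Bergman projection on domains with transverse symmetries}, Math. Ann. \textbf{258} (1982), 441--446.

\bibitem{Berman} R.~Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019), 365--394.

\bibitem{Catlin} D.~Catlin, \emph{Global regularity of the $\dbar$-Neumann problem}, Proc. Sympos. Pure Math. \textbf{41} (1984), 39--49.

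\bibitem{CF} M.~Christ and S.~Fu, \emph{Compactness in the $\dbar$-Neumann problem, magnetic Schr\"odinger operators, and the Aharonov-Bohm effect}, Adv. Math. \textbf{197} (2005), 1--40.

\bibitem{DF} K.~Diederich and J.~E.~Forn{\ae}ss, \emph{A smooth curve in $\C^2$ which is not a pluripolar set}, Duke Math. J. \textbf{49} (1982), 931--936.

\bibitem{FS98} S.~Fu and E.~Straube, \emph{Compactness of the $\dbar$-Neumann problem on convex domains}, J. Funct. Anal. \textbf{159} (1998), 629--641.

\bibitem{FS02} S.~Fu and E.~Straube, \emph{Semi-classical analysis of Schr\"odinger operators and compactness in the $\dbar$-Neumann problem}, J. Math. Anal. Appl. \textbf{271} (2002), 267--282.

\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, European Mathematical Society, 2017.

\bibitem{Jin} M.~Jin, \emph{On compactness of the $\dbar$-Neumann operator on Hartogs domains}, arXiv:1808.06948.

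\bibitem{Klimek} M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{Matheos} P.~Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\dbar$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1997.

\bibitem{OT} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{Sadullaev} A.~Sadullaev, \emph{Rational approximations and pluripolar sets}, Mat. Sb. \textbf{119} (1982), 96--118.

\bibitem{Sampson} J.~H.~Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. \textbf{49} (1986), 125--134.

\bibitem{Sibony} N.~Sibony, \emph{Une classe de domaines pseudoconvexes}, Duke Math. J. \textbf{55} (1987), 299--319.

\bibitem{SW} N.~Sibony and P.-M.~Wong, \emph{Some results on global analytic sets}, S\'eminaire Lelong-Skoda 1978/79, Lecture Notes in Math. \textbf{822}, Springer, 1980, 221--237.

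\bibitem{Siu} Y.-T.~Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. \textbf{112} (1980), 73--111.

\bibitem{Straube} E.~Straube, \emph{Lectures on the $L^2$-Sobolev theory of the $\dbar$-Neumann problem}, European Mathematical Society, 2010.

\bibitem{Toledo} D.~Toledo, \emph{Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct. Anal. \textbf{22} (2012), 1015--1032.

\bibitem{WYZ} Q.~Wang, Y.~Yuan and X.~Zhang, \emph{Analytic discs and compactness of the $\dbar$-Neumann operator}, arXiv:2609.01561.

\bibitem{Yuan} Y.~Yuan, \emph{Compactness of the $\dbar$-Neumann operator without property $(P)$}, arXiv:2612.33549.

\end{thebibliography}

\end{document}
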